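\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\P{{\mathbb P}} \def\F{{\mathbb F}}
\def\A{{\mathcal A}} \def\H{{\mathcal H}} \def\J{{\mathcal J}}
\def\L{{\mathcal L}} \def\M{{\mathcal M}} \def\U{{\mathcal U}}
\def\O{{\mathcal O}} \def\cC{{\mathcal C}} \def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}} \def\cY{{\mathcal Y}} \def\cZ{{\mathcal Z}}
\def\Meas{{\mathfrak M}} \def\G{{\Gamma}} \def\S{{\Sigma}}
\def\dot{{\bullet}} \def\BM{{\mathrm{BM}}} \def\Fl{{\mathrm{Fl}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Mod 2 Cohomology of the Space of Abelian $3$-folds]{The Mod 2
Cohomology of the Moduli Space of Abelian $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

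Write $Sp_g(\Z)$ for the group of integral symplectic matrices of size $2g$,
and $\A_g$ for the moduli stack of principally polarized complex abelian
varieties of dimension $g$. They have the same integral cohomology. Hain
\cite{hain} computed the rational cohomology ring of $\A_3$. His theorem gives
the ranks $r_n$ of the groups $H^n(\A_3;\Z)$,
$$
\sum r_n t^n = 1+t^2+t^4+2t^6,
$$
but says nothing about their torsion. In this paper we determine the mod 2
cohomology groups of $\A_3$ in all degrees.

\begin{theorem}
\label{main}
The series $P(\A_3)=\sum_n \dim H^n(Sp_3(\Z);\F_2)\,t^n$ equals
$$
\frac{1-t+2t^2+t^3+3t^4+2t^5+4t^6+6t^7+6t^8+6t^9+2t^{11}}{(1-t)(1-t^3)(1-t^4)}.
$$
\end{theorem}

By the universal coefficient theorem, this refines Hain's computation as
follows.

\begin{corollary}
The group $H^n(\A_3;\Z_{(2)})$ is the direct sum of $\Z_{(2)}^{r_n}$ and
exactly $d_n$ non-zero finite cyclic groups, where
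$$
\sum d_nt^n = \frac{t}{1+t}\big(P(\A_3)-1-t^2-t^4-2t^6\big).
$$
\end{corollary}

The first values are:
\begin{center}
\begin{tabular}{c|ccccccccccccc}
$n$ & 0&1&2&3&4&5&6&7&8&9&10&11&12 \\ \hline
$\dim H^n(\A_3;\F_2)$ & 1&0&2&4&7&10&18&28&41&56&72&94&119 \\
$d_n$ & 0&0&0&1&3&3&7&9&19&22&34&38&56
\end{tabular}
\end{center}

This falls short of the integral cohomology ring. We do not determine the
orders of the cyclic summands or the cup product, and we do not consider odd
primes. One fact about products does come out of the proof. Denote the Chern
classes of the Hodge bundle $E$ by $\lambda_i$.

\begin{proposition}
\label{not_free}
There is a non-zero class in $H^7(\A_3;\F_2)$ that is annihilated by
$\lambda_1\lambda_2+\lambda_3$. In particular, $H^\dot(\A_3;\F_2)$ is not a
free $\F_2[\lambda_1,\lambda_2,\lambda_3]$-module.
\end{proposition}

The proof requires the mod 2 cohomology of the space $X\subset\C^{15}$ of
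ternary quartic forms that define smooth curves.

\begin{theorem}
\label{quartics}
The mod $2$ Poincar\'e polynomial of $X$ is
$$
(1+t)(1+t^3)(1+t^2+2t^3+3t^4+4t^5+5t^6+5t^7+5t^8+4t^9+t^{10}+t^{11}),
$$
and $H_{SU(3)}^\dot(X;\F_2)$ is a free module over $H^\dot(BSU(3);\F_2)$.
\end{theorem}

The rational theory has advanced since \cite{hain}. The extension class in
$H^6(\A_3)$ is determined in \cite{bcgp}, and Ji and Payne \cite{ji-payne} have
computed the rational cohomology of $\A_4$ and $\A_5$ using automorphic forms.
These methods do not see torsion. In genus 2, torsion was computed by Benson
and Cohen \cite{benson-cohen} for the mapping class group $\G_2$, and by
Brownstein and Lee \cite{brown-lee} for $Sp_2(\Z)$. In genus 3, the closest
results known to us are Stein's computation of the Schur multiplier
\cite{stein}, that of the Brauer group by Di~Lorenzo and Pirisi \cite{dlp}, and
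Bishop's computation of the integral Chow ring \cite{bishop}. The rational
cohomology of $X$ was found by Vassiliev \cite{vassiliev}, whose resolution of
the discriminant we use.

Hain's argument starts from Looijenga's computation \cite{looijenga} of the
rational cohomology of the moduli space $\M_3$ of curves. It identifies this
with the cohomology of the jacobian locus, which requires that 2 be invertible,
as the period mapping of stacks is a double cover branched along the
hyperelliptic locus. Instead, we build $\A_3$ from the plane quartics, the
hyperelliptic jacobians and the two strata of products described in
\cite{hain}. For quartics, Vassiliev's resolution gives an upper bound and
Smith theory gives a lower bound, and the two agree (Section~\ref{sec_quartic}).
The hyperelliptic locus is attached in Section~\ref{sec_hyp} by studying the
resolution near a double conic. The products are attached in
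Section~\ref{sec_red}.

\section{Preliminaries}

From now on, all coefficients are $\F_2$. We write $P(\ )$ for the Poincar\'e
series of a graded vector space, or of the cohomology of a space or stack.
Inequalities between series hold coefficientwise. The cohomology of a quotient
stack is equivariant cohomology, in which a reductive group may be replaced by
a maximal compact subgroup. As the center of $SL_3$ has odd order, it can be
ignored.

If $i:Z\to Y$ is a closed imbedding of smooth stacks of codimension $d$, the
Gysin sequence gives
\begin{equation}
\label{gysin}
P(Y) = P(Y-Z) + t^{2d}P(Z) - t^{2d-1}(1+t)P(\ker i_\ast).
\end{equation}
The kernel of $i_\ast$ is the image of the residue map. It is annihilated by
the Euler class of the normal bundle.

Let $V\subset SO(3)\subset SU(3)$ be the group of diagonal matrices with
entries $\pm1$. Its non-trivial characters are $y_1$, $y_2$ and $y_3=y_1+y_2$,
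and $H^\dot(V)=\F_2[y_1,y_2]$. This is a free module over each of its subrings
$$
R := H^\dot(BSO(3))=\F_2[w_2,w_3] \quad\text{and}\quad
H^\dot(BSU(3))=\F_2[c_2,c_3],
$$
where $\prod(1+y_i)=1+w_2+w_3$ and $c_i=w_i^2$. So if $G$ is $SO(3)$ or $SU(3)$
and acts on a variety $Y$, then
$H_V^\dot(Y)=H^\dot(V)\otimes_{H^\dot(BG)}H_G^\dot(Y)$. We use three standard
consequences of the localization theorem \cite{allday-puppe}.
\begin{enumerate}
\item[(L1)] $\dim H^\dot(Y^V)\le\dim H^\dot(Y)$. If equality holds, then
$H_G^\dot(Y)$ is free over $H^\dot(BG)$, with series $P(Y)P(BG)$.
\item[(L2)] If $H_G^\dot(Y)$ is free over $H^\dot(BG)$, it injects into
$H^\dot(V)\otimes H^\dot(Y^V)$.
\item[(L3)] Suppose that $V$ permutes the factors of $T=(S^1)^k$ transitively,
and that $\gamma$ is the diagonal circle. Then
$\int_\gamma z=\varepsilon\int_Tz$ for all $z\in H_V^\dot(T)$, where
$\varepsilon$ is the top Stiefel--Whitney class of the reduced permutation
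representation.
\end{enumerate}

Let $B_k\subset\P^k$ be the space of $k$-element subsets of $\P^1$, and $B_k^0$
that of $k$-element subsets of $\C$. The subsets containing $\infty$ form a
hyperplane section $B_{k-1}^0\subset B_k$. Denote the hyperplane class by $h$
and the flat real bundle given by the permutation representation of $\S_k$ by
$\rho$. Set $e=w_1(\rho)$. Fuks \cite{fuks} proved that the ring
$H^\dot(B_k^0)$ is generated by the $w_i(\rho)$, and that
\begin{gather*}
P(B_2^0)=P(B_3^0)=1+t,\qquad P(B_4^0)=1+t+t^2+t^3,\\
P(B_7^0)=1+t+t^2+2t^3+t^4,\qquad P(B_8^0)=P(B_7^0)+t^4P(B_4^0).
\end{gather*}
For even $k$, set $C_k=H^\dot_{SO(3)}(B_k)$. The next lemma is essentially
contained in \cite{bcp}.

\begin{lemma}
\label{config}
The Gysin map $H^{\dot-2}(B_{k-1}^0)\to H^\dot(B_k)$ is injective. Its image is
the ideal $(h)$ and its cokernel is $H^\dot(B_k^0)$. If $k$ is even, then
$h=e^2$ in $C_k$, and $C_k$ is a free $R$-module, generated as an $R$-algebra
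by the $w_i(\rho)$.
\end{lemma}

\begin{proof}
By Fuks' theorem, $H^\dot(B_k)$ surjects onto $H^\dot(B_k^0)$ and
$H^\dot(B_{k-1}^0)$. This gives the first two assertions. The square root of
the discriminant identifies $\O(k-1)$ with $\det\rho\otimes\C$, so that $h=e^2$
when $k$ is even. Now apply the Leray--Hirsch theorem.
\end{proof}

The group $V$ has three orbits $O_1,O_2,O_3$ of length two on $\P^1$, and acts
on $O_i$ through $y_i$. The other orbits are free. They form a $V$-covering of
a thrice punctured sphere, classified by a basis $u_1,u_2$ of its first
cohomology. With $u_3=u_1+u_2$, the permutation bundle of a varying free orbit
has equivariant Stiefel--Whitney class
\begin{equation}
\label{orbit}
\prod(1+y_i+u_i)=1+w_2+w_3+\delta+\delta',
\end{equation}
where $\delta=y_1u_2+y_2u_1$ and $\delta'=Sq^1\delta=y_1^2u_2+y_2^2u_1$. The
classes $1,\delta,\delta'$ are linearly independent over $H^\dot(V)$, and all
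products of two of $\delta,\delta'$ vanish.

The fixed set $B_8^V$ has four components. The {\it even} component consists of
the unions of two free orbits; on it, $e=0$. The other three are conjugate to
the {\it odd} component, which consists of the unions of $O_1$, $O_2$ and a
free orbit. Set $m=y_1y_2$. On the odd component, $e=y_1+y_2$, $w_2=e^2+m$,
$w_3=em$ and
\begin{equation}
\label{odd}
w(\rho)=(1+e+m)(1+w_2+w_3+\delta+\delta').
\end{equation}
Let $K\subset C_8$ be the annihilator of $h$, and set $\kappa=e^3+w_2e+w_3$.

\begin{proposition}
\label{octics}
The ideal $K$ is the kernel of restriction to the odd component, and $eK=0$.
The ring $C_8/K$ is the free $\F_2[e,m]$-module with basis $1,\delta,\delta'$.
Consequently
$$
P(C_8/K)=\frac{1+t^2+t^3}{(1-t)(1-t^2)},\qquad
P(K)=(t^3+t^4+2t^5+2t^6+t^7)P(R),
$$
and $\kappa$ is the only non-zero element of $K$ of degree $3$.
\end{proposition}

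\begin{proof}
The first assertion follows from (L2), as $e$ vanishes on the even component
and is not a zero divisor on the odd one. By Lemma~\ref{config} and
(\ref{odd}), the image of $C_8$ on the odd component is generated by
$e,m,\delta,\delta'$. Finally, $P(C_8)=\big(P(B_8^0)+t^2P(B_7^0)\big)P(R)$, and
$\kappa$ restricts to $0$ on the odd component and to $w_3$ on the even one.
\end{proof}

\section{The Cohomology of the Space of Smooth Quartics}
\label{sec_quartic}

We begin with the lower bound.

\begin{proposition}
\label{lower}
The dimension of $H^\dot(X^V)$ is $128$.
\end{proposition}

\begin{proof}
A $V$-invariant quartic has the form $\sum a_{ij}x_i^2x_j^2$, with $(a_{ij})$
symmetric. It is smooth if and only if no principal minor of $(a_{ij})$
vanishes. In the space of symmetric matrices with non-zero diagonal entries,
let $D_k$ be the zero locus of $\epsilon_k=1-a_{ij}^2/(a_{ii}a_{jj})$, where
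$\{i,j,k\}=\{1,2,3\}$. These three divisors cross normally. Let $X'$ be the
complement of their union.

Each of the eight intersections of the $D_k$, including the whole space,
retracts onto the locus in it where the off-diagonal entries not involved in
its equations vanish. This locus misses the remaining divisors. It is a copy of
$(\C^\ast)^3$, or two copies in the case of $D_1\cap D_2\cap D_3$. Tubes about
cycles in these nine tori are cycles in $X'$. So the homology spectral sequence
of the normal crossing divisor degenerates, and the tubes give a basis of
$H_\dot(X')$, which has dimension $72$.

The tubes can be chosen to avoid $\det(a_{ij})=0$. This is immediate except for
the torus of rank one matrices. There the determinant is, to leading order, a
unit times $\sum\epsilon_i^2-2\sum_{i<j}\epsilon_i\epsilon_j$, and we take one
radius much larger than the other two. Thus $H_\dot(X^V)\to H_\dot(X')$ is
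surjective, and
$$
\dim H^\dot(X^V)=72+\dim H^\dot(D_0),
$$
where $D_0\subset X'$ is the smooth divisor of rank two matrices.

The kernel of a matrix in $D_0$ is spanned by a vector with non-zero entries.
After rescaling it to $(1,1,1)$, the matrix becomes a non-degenerate binary
quadratic form that is non-zero at three given points. So
$D_0\cong(\C^\ast)^3\times B$, where $B$ is the complement in $\P^2$ of a conic
and three of its tangents. The affine surface $B$ has $b_1=3$ and Euler
characteristic $1$, so $P(B)=1+3t+3t^2$. Hence $\dim H^\dot(D_0)=56$.
\end{proof}

For the upper bound, we describe Vassiliev's resolution \cite{vassiliev} in
terms of measures. By a {\it measure} we mean a finite positive Borel measure,
possibly zero; spaces of measures have the weak topology. We write $H^\BM_\dot$
for the dual of $H_c^\dot$, and call a space {\it negligible} if these vanish.
We use the following observation repeatedly.
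\begin{itemize}
\item[$(\ast)$] A closed set of measures that is stable under adding positive
multiples of a fixed point mass is negligible.
\end{itemize}
Indeed, adding that mass contracts its one point compactification. Set
$$
\cC=\{(F,\mu): F\in\C^{15},\ \mu \text{ a measure on $\P^2$ supported where }
dF=0\}.
$$
The part of $\cC$ over $X$ is a copy of $X$, and the other fibers are
negligible. So restriction is an isomorphism
$H^\BM_{30-n}(\cC)\cong H^n(X)$.

We stratify $\cC$ by the support of $\mu$, as in the table below. The union
$\cC_j$ of the strata numbered $\le j$ is closed. By the classification of
singular sets of quartics, $F=0$ on the last stratum. Replacing $\mu$ by the
Hermitian form $\Phi\mapsto\int|d\Phi|^2d\mu$ on $\C^{15}$ maps $\cC$ properly
onto a semialgebraic set, with convex fibers and compatibly with the strata. So
the usual formalism of $SU(3)$-equivariant Borel--Moore homology applies. Set
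$$
\mathsf p=1+t^2+t^4,\qquad \mathsf b=1+t+t^2+t^3,\qquad
\mathsf s=(1+t^2)(1+t^3).
$$
Here $\mathsf s$ is the Poincar\'e polynomial of $SU(3)/SO(3)$, and so of the
space of smooth conics, whose cohomology has basis $1,w_2,w_3,w_2w_3$.

\begin{proposition}
\label{upper}
For each stratum, $\sum_n\dim H^\BM_{30-n}\,t^n$ is at most the polynomial in
the last column.
\begin{center}
\upshape
\begin{tabular}{r|l|l}
& support of $\mu$ & bound\\ \hline
0 & empty & $1$\\
1 & one point & $t\mathsf p$\\
2 & two points & $t^2(1+t+t^2)\mathsf p$\\
3 & three or more points, all collinear & $t^3(1+t)\mathsf p$\\
4 & three non-collinear points & $t^3(1+t+\dots+t^6)$\\
5 & a set of type 3 and a point off its line & $t^4(1+t)\mathsf p$\\
6 & four points in general position & $t^4\mathsf{bs}$\\
7 & a set of type 6 and one diagonal point & $t^5(1+2t+2t^2+t^3)\mathsf s$\\
8 & any other subset of a pair of lines & $0$\\
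9 & the six vertices of a complete quadrilateral & $t^6\mathsf{bs}$\\
10 & five or more points of a smooth conic & $t^5\mathsf{bs}$\\
11 & anything else & $t^7\mathsf{bs}+t^6(1+t)\mathsf s$
\end{tabular}
\end{center}
\end{proposition}

The proof uses three lemmas. Let $\Meas_k$ be the space of measures on $\P^1$
whose support has at least $k$ points. Those with exactly $k$ form a closed
subset, which is an $\R^k$-bundle over $B_k$.

\begin{lemma}
\label{line}
The pushforward $H^j(B_k)\to H^\BM_{3k-j}(\Meas_k)$ restricts to an isomorphism
on the ideal $(h)\cong H^{\dot-2}(B^0_{k-1})$.
\end{lemma}

\begin{proof}
The complement in $\Meas_k$ of the $\R^k$-bundle over $B_{k-1}^0$ consists of
the measures with at least $k$ points of support other than $\infty$. It is the
difference of two sets to which $(\ast)$ applies.
\end{proof}

Let $\Fl$ be the manifold of ordered triples of orthogonal lines in $\C^3$. Its
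quotient by $\Z/3$ is a mod 2 homology $6$-sphere, so that
$H^\dot(\Fl/\S_3)=\F_2[w]/(w^7)$, where $w$ is the sign character. The space
$\Fl/\S_2$ is an $\R\P^2$-bundle over $\P^2$, and
$P(\Fl/\S_2)=(1+t+t^2)\mathsf p$.

\begin{lemma}
\label{line_point}
The space of measures on $\P^2$ that are supported on the union of some line
and some point is negligible.
\end{lemma}

\begin{proof}
Send $\mu$ to $\int\mathrm{pr}_x\,d\mu(x)$, where $\mathrm{pr}_x$ is orthogonal
projection onto $x$. This is a proper map onto the negligible cone of positive
semi-definite Hermitian matrices, so it suffices to show that its fibers are
acyclic. Those over singular matrices are convex. The others are homeomorphic
to the fiber over the identity.

A measure in that fiber is a unit mass at some $x$ plus a measure on $x^\perp$,
which ranges over a compact convex set. The point $x$ is unique unless $\mu$
consists of unit masses at three orthogonal lines. So the fiber has the
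cohomology of the homotopy pushout of $\P^2\leftarrow\Fl/\S_2\to\Fl/\S_3$.
(This is the complex of orthogonal decompositions of $\C^3$; cf.\
\cite{arone}.) Consider
$$
\widetilde H^\dot(\P^2)\oplus\widetilde H^\dot(\Fl/\S_3)\to
\widetilde H^\dot(\Fl/\S_2).
$$
The second summand injects, as the covering has degree $3$. It dies in
$H^\dot(\Fl)$, into which the first summand injects. So the map is injective,
and it is bijective as both sides have dimension $8$.
\end{proof}

The stabilizers in $PGL_3$ of sets of types 6, 7 and 9 are the subgroups
$\S_4$, $D_8$ and $\S_4$ of $SO(3)$, where $D_8$ is dihedral of order $8$. The
$3$-manifolds $SO(3)/\S_4$ and $SO(3)/D_8$ have first Betti numbers $1$ and
$2$. Fibering over $SU(3)/SO(3)$ gives
\begin{equation}
\label{homog}
P(PGL_3/\S_4)\le\mathsf{bs},\qquad
P(PGL_3/D_8)\le(1+2t+2t^2+t^3)\mathsf s.
\end{equation}

\begin{lemma}
\label{conic}
The space $\mathfrak N$ of measures supported on some conic satisfies
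$\sum_j\dim H^\BM_{23-j}(\mathfrak N)\,t^j\le(1+t)\mathsf s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{line_point}, we may replace $\mathfrak N$ by the open subset
$\cY$ of measures not supported on a line and a point. Let $\cZ$ be the space
of pairs consisting of $\mu\in\cY$ and a conic containing its support. The
proper map $\cZ\to\cY$ is a $\P^1$-bundle over the closed set of measures of
type 6, and is bijective elsewhere. This gives a long exact sequence
$$
\to H^j(PGL_3/\S_4)\xrightarrow{\phi}H^\BM_{22-j}(\cZ)\to
H^\BM_{22-j}(\cY)\to H^{j+1}(PGL_3/\S_4)\to
$$
The fiber of $\cZ$ over a line pair is negligible, by $(\ast)$ applied to its
node. Over the smooth conics, $\cZ$ is a bundle with fiber $\Meas_4$. The map
$\phi$ is pullback to the associated $B_4$-bundle, followed by pushforward. By
Lemma~\ref{line} and the Leray--Hirsch theorem, the eight classes $ve^2$ and
$ve^3$, where $v\in\{1,w_2,w_3,w_2w_3\}$, push forward to a basis of
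$H^\BM_\dot(\cZ)$.

These eight classes come from $PGL_3/\S_4$. To see this, let $w_i'\in C_4$ be
the Stiefel--Whitney classes of the flat bundle given by $\S_4\subset SO(3)$.
The fixed set $B_4^V$ consists of the curve of free orbits, where $e=0$, and
the three points $O_i\cup O_j$. At these points $V$ injects into $\S_4$, so
that $w_i'=w_i$. By (L2), $ew_i=ew_i'$ in $C_4$, which proves the claim.

Hence $\phi$ is surjective, and by (\ref{homog}) its kernel has series at most
$\mathsf{bs}-(t^2+t^3)\mathsf s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
In strata 0, 1, 2, 4, 6, 7 and 9 the support has $k=0,1,\dots,6$ points, and
the quartics singular there form a vector space of dimension
$15,12,9,6,3,2,1$. Each of these strata is a manifold of real dimension $30-k$,
and is a bundle of open cells over the space of supports. For $k=2,3$, that
space is homotopy equivalent to $\Fl/\S_k$. The bounds now follow from the
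computations above.

Stratum 3 fibers over the space of lines. Over $\ell=0$ we have $F=\ell F_1$,
and $\mu$ is supported on the zeros of the binary cubic $g=F_1|_{\ell=0}$. So
the fiber is $\C^6\times W$, where $W$ is the space of such pairs $(g,\mu)$.
The closed subset $g=0$ of $W$ is $\Meas_3$. Its complement is an $\R^3$-bundle
over the $\C^\ast$-bundle on $B_3$ with Euler class $h$. The cohomology of this
$11$-manifold has a basis consisting of $1$, $e$ and two classes whose residues
along $g=0$ are $h$ and $he$. By Lemma~\ref{line}, the boundary map takes the
last two to a basis of $H^\BM_\dot(\Meas_3)$. So $H^\BM_\dot(W)$ is $\F_2$ in
degrees $11$ and $10$, and zero otherwise. This gives the bound. Stratum 5
fibers in the same way over the space of non-incident pairs of a line and a
point, with fiber $\C^3\times\R\times W$.

In strata 8 and 10, the support lies on a unique conic and $F$ is a multiple of
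the square of its equation. For stratum 10, apply Lemma~\ref{line} with $k=5$.
A subset of a line pair has type $\le7$ exactly when, apart from the node, it
has at most one point on one of the lines or at most two points on each. This
condition is preserved by adding the node, so stratum 8 is negligible by
$(\ast)$.

Stratum 11 is an open subset of the negligible space of all measures. Its
homology is therefore that of its complement, shifted up by one. The complement
is the union of $\mathfrak N$ and the $22$-manifold of measures of type 9. Now
apply Lemma~\ref{conic} and (\ref{homog}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quartics}]
The bounds in Proposition~\ref{upper} add up to the polynomial in the theorem,
whose value at $t=1$ is $128$. The result follows from Proposition~\ref{lower}
and (L1).
\end{proof}

The series of $H^\dot_{SU(3)}(X)$ is at most the sum of the equivariant series
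of the strata. Each of these is at most the corresponding bound times
$P(BSU(3))$. By the theorem, all these inequalities are equalities. So, if
$N_j\subset H^\dot_{SU(3)}(X)$ denotes the image of the equivariant homology of
$\cC_j$, we have:

\begin{corollary}
\label{leading}
The quotient $N_j/N_{j-1}$ is the equivariant homology of stratum $j$. Its
series is the bound in Proposition~\ref{upper} times $P(BSU(3))$. \qed
\end{corollary}

We call the image of $z\in N_j$ in $N_j/N_{j-1}$ its {\it leading term}. When
stratum $j$ consists of $k$-point measures, this is an equivariant cohomology
class of degree $\deg z-k$ on the space of supports. It can be read off
locally. Suppose that the singularities of $F$ are $k$ nodes, forming such a
support. The discriminant has normal crossings at $F$, so $X$ is locally
homotopy equivalent to a $k$-torus $T_F$, and the leading term is the iterated
residue. That is, if a finite group $G\subset SU(3)$ fixes $F$, then
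\begin{equation}
\label{local}
\int_{T_F}z=(\text{leading term of }z)|_G\in H^\dot(G).
\end{equation}
Likewise, the leading term of a class of degree $3$ in $N_3$ is its value on
$T_F$, where $F$ has three collinear nodes. In particular, a class of degree
$3$ lies in $N_2$ if it vanishes on $T_F$ for both kinds of $3$-nodal quartics.

\section{The Hyperelliptic Locus}
\label{sec_hyp}

Let $\U\subset\A_3$ be the locus of jacobians of smooth curves, and let $\J$ be
the stack obtained from it by dividing all automorphism groups by $\pm1$. By
the Torelli theorem, $\J$ is the union of a smooth divisor and its complement,
$$
\H=[B_8/PGL_2]\quad\text{and}\quad\cQ=[(X/\C^\ast)/PGL_3].
$$
Denote the inclusion of $\H$ by $i$. The discriminant of a quartic has odd
degree $27$, so it defines a class $e_X\in H^1_{SU(3)}(X)$ with
\begin{equation}
\label{scalars}
H^\dot_{SU(3)}(X)=H^\dot(\cQ)\oplus e_XH^\dot(\cQ).
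\end{equation}

Let $q=x_1^2+x_2^2+x_3^2$. Restriction to the conic $q=0$ identifies harmonic
quartics with binary octics. Let $S$ be a small $SO(3)$-invariant ball about
$q^2$ in $q^2+\{\text{harmonic quartics}\}$. It is a slice to the $GL_3$-orbit
of $q^2$. Let $\widetilde S$ be its blow-up at $q^2$, and write its points as
$q^2-sf$, with $[f]\in\P^8$.

When $s\neq0$, the singular points of the quartic $q^2-sf$ correspond to those
of the surface $f-2vq+sv^2=0$ in the total space of $\O_{\P^2}(2)$. When $s=0$,
this surface has a singularity of type $A_{n-1}$ for each root of the octic $f$
of multiplicity $n\ge2$, and no others. Varying the octic deforms these
singularities versally. So, locally along $\P^8$, the space $\widetilde S$ with
its family of singular sets is the product of $\P^8$ and a disk. It follows
that
$$
M:=H^\dot_{SO(3)}(X\cap S)
$$
is the cohomology of the circle bundle $\pi$ of $\O(-1)$ over $\H$. This gives
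an exact sequence
$$
0\to C_8/(h)\xrightarrow{\pi^\ast}M\xrightarrow{\pi_\ast}K\to0,
$$
in which $\pi_\ast$ lowers degrees by one.

The curves $y^2=f$, $q=\sqrt s\,y$ form the standard versal family along the
hyperelliptic locus of $\M_3$. The period mapping is the quotient by
$\sqrt s\mapsto-\sqrt s$. So $s$ is a normal coordinate to $\H$ in $\J$, and
$\pi$ is the boundary of a tubular neighbourhood of $\H$. If
$$
r:H^\dot_{SU(3)}(X)\to M
$$
denotes restriction, the residue map is therefore $\pi_\ast r$ on
$H^\dot(\cQ)$.

Let $M'\subset M$ be the image of the equivariant homology of the part of
$\cC|_S$ where $\mu$ is supported on at most four points. It is an
$R$-submodule.

\begin{lemma}
\label{slice}
The submodule $M'$ contains $r(N_6)$, $r(N_2)\cdot r(N_2)$ and $\pi^\ast C_8$.
Moreover, $M=M'+r(N_{10})$ and $P(M/M')=t^5\mathsf b\,P(R)$.
\end{lemma}

\begin{proof}
Near $q^2$, the space $\cC$ is the product of $\cC|_S$ with the orbit of $q^2$,
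so homology classes can be restricted to $S$ stratum by stratum. No quartic in
$S$ contains a line, so only strata 0, 1, 2, 4, 6 and 10 occur over $S$. In
particular, $r(N_6)\subset M'$. Addition of measures is a proper map from
$\cC_2\times_S\cC_2$ to the space of measures with at most four points of
support. It carries the intersection product over $S$ to a class that restricts
to the cup product on $X\cap S$. This gives the second inclusion.

For the third, form the analogue of $\cC$ over $\widetilde S$, using the
multiple roots of $f$ when $s=0$. Its equivariant homology is $C_8$. Its
measures have at most four points of support, and it maps properly to $\cC|_S$,
isomorphically over $X\cap S$. Pushing forward gives $\pi^\ast C_8\subset M'$.

Finally, $M/M'$ injects into the $SO(3)$-equivariant homology of the part of
stratum 10 over $S$, which is the fiber $\Meas_5$ over $q^2$. Restriction
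identifies this with the $SU(3)$-equivariant homology of the whole stratum. The
last two assertions now follow from Corollary~\ref{leading}.
\end{proof}

We need some classes on $\J$. The group $Sp_3(\F_2)$ is the rotation subgroup
of the Weyl group of $E_7$, so $\J$ carries an oriented flat real bundle $\xi$
of rank $7$. On $\H$, its monodromy is a faithful $7$-dimensional
representation of $\S_8$ with trivial determinant. So $\xi|_\H$ is the reduced
permutation bundle twisted by the sign, and $w(\xi)\equiv w(\rho)$ modulo $e$.
Set
$$
\alpha=w_2(\xi),\qquad \alpha'=Sq^1\alpha=w_3(\xi).
$$
Their pullbacks to $X$ lie in $N_2$: the first because of its degree, and the
second because it vanishes on tori. In the even component of $B_8^V$, fix one
orbit and let the other vary. By (\ref{orbit}), the classes
$\kappa,\alpha,\alpha'$ restrict on this curve to $w_3,\delta,\delta'$. Hence
$$
K_0:=R\kappa+R\kappa\alpha+R\kappa\alpha'\subset K
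$$
is a free $R$-module of rank $3$, and $\alpha$ and $\alpha'$ vanish in the
equivariant cohomology of a point of the even component.

\begin{proposition}
\label{residue}
The kernel of $i_\ast:C_8\to H^{\dot+2}(\J)$ is $K$.
\end{proposition}

\begin{proof}
Call this kernel $K'$. It is contained in $K$, and is stable under
multiplication by $w_2^2$, $w_3^2$, $\alpha$ and $\alpha'$. Since
$r(e_X)=\pi^\ast e$ and $eK=0$, equation (\ref{scalars}) shows that $K'$ is the
image of all of $H^\dot_{SU(3)}(X)$ under $\pi_\ast r$.

We first construct four elements of $K'$. The restriction of $\pi_\ast r(z)$ to
a point of the even component is $\int_\gamma z\in H^\dot(V)$, where $\gamma$
is the loop $q^2-sf$, $|s|=\text{const}$, in $X^V$. Let $\gamma_k$ be a
meridian of the divisor $D_k$ in the proof of Proposition~\ref{lower}. The
principal $2\times2$ minors vanish to first order at $s=0$ and the determinant
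to second order. So $\gamma=\gamma_1+\gamma_2+\gamma_3$ in $H_1(X^V)$.

For $k>0$, the general quartic in $D_k$ has two nodes, permuted by $V$ through
$y_k$. Choose $z_n\in N_2$ with leading term $w^n$, where $w$ is the class of
the covering that orders the two points. By (\ref{local}) and (L3),
$$
\int_\gamma z_n=y_1^{n+1}+y_2^{n+1}+y_3^{n+1}.
$$
For $n=2,4,5$, this equals $w_3$, $w_2w_3$, $w_3^2$.

The general quartic in $D_0$ has four nodes, permuted freely by $V$. Choose
$z\in N_6$ with leading term $w_2w_3\in H^5(\S_4)$. Then
$\int_{\gamma_0}z=w_2w_3^2$, which contains monomials in $y_1,y_2$ with both
exponents odd. The class $\gamma_0+\gamma_3$ is represented by a loop of
quartics $g(x_1^2,x_2^2)+x_3^4$. These are also fixed by
$\mathrm{diag}(\sqrt{-1},\sqrt{-1},-1)$, so $\int_{\gamma_0+\gamma_3}z$ lies in
the image $\F_2[y_3,y_1^2]$ of $H^\dot(\Z/4\times\Z/2)$. It therefore contains
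no such monomial, and the same holds for $\gamma_0+\gamma_1$ and
$\gamma_0+\gamma_2$. As $\gamma=\gamma_0+\sum_{k>0}(\gamma_0+\gamma_k)$, we
conclude that $\int_\gamma z\neq0$.

Next, $\pi_\ast r(z_2)$ is a non-zero element of $K$ of degree $3$, so it is
$\kappa$. Multiplying $z_2$ by $\alpha$ and $\alpha'$ and applying
Lemma~\ref{slice}, we see that $K_0\subset\pi_\ast M'$. The same lemma gives
$$
P(\pi_\ast M')=P(K)-t^4\mathsf b\,P(R)=(t^3+t^5+t^6)P(R).
$$
So $\pi_\ast M'=K_0$, and the images of $z_2,z_4,z_5,z$ lie in $K_0\cap K'$.
Each is non-zero at a point of the even component, and $R$ has dimension one in
degrees $0,2,3,5$. These images are therefore congruent to
$$
\kappa,\quad w_2\kappa,\quad w_3\kappa,\quad w_2w_3\kappa
$$
modulo $R\kappa\alpha+R\kappa\alpha'$. By induction on the degree,
$K_0\subset K'$. Finally,
$K=\pi_\ast M=K_0+\pi_\ast r(N_{10})\subset K'$.
\end{proof}

Let $I$ be the image of $H^\dot(\J)$ in $C_8/K$.

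\begin{proposition}
\label{image}
The class $e$ and the odd powers of $m$ form a basis of a complement of $I$ in
$C_8/K$. Thus $P(I)=P(C_8/K)-t-t^2/(1-t^4)$.
\end{proposition}

\begin{proof}
The subring $I$ is stable under Steenrod operations. It contains the ideal
$(e^2)$, since $i^\ast i_\ast$ is multiplication by $h$. By Mayer--Vietoris, a
class $x\in C_8$ extends to $\J$ if and only if $\pi^\ast x\in r(H^\dot(\cQ))$.
So $w_2^2=m^2+e^4$, and hence $m^2$, lies in $I$. Since $H^1(\cQ)=0$, the class
$e$ does not.

Let $\sigma\in V$ be the involution on which $y_3$ vanishes. At a point of the
odd component, $h|_{\langle\sigma\rangle}=0$, so $\sigma$ acts trivially on the
normal line to $\H$. This point can thus be moved $\sigma$-equivariantly into
$\cQ$ and then, as $X^\sigma$ is connected, to the Fermat quartic. There
$\sigma$ generates the center of a quaternion group of automorphisms. So all
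classes in $H^{4n+2}(\J)$ vanish on $\langle\sigma\rangle$. The only monomial
of degree $4n+2$ in $e,m,\delta,\delta'$ that does not is $m^{2n+1}$. Hence no
element of $I$ involves an odd power of $m$.

We claim that $r$ is injective on $H^3(\cQ)$. Suppose that $z\in H^3(\cQ)$ and
$r(z)=0$. The slice contains quartics with three non-collinear nodes, so $z$
vanishes on their tori. Let $\beta$ be its value on the torus of a quartic with
three collinear nodes. Consider the vector space of quartics singular at two
given points, and its open subset $U$ where these are nodes and are the only
singularities. Integrating $z$ over the tori $T_F$ gives a class in $H^1(U)$.
The components of the complement of $U$ are:
\begin{itemize}
\item two quadrics, where one of the nodes degenerates;
\item the closure of the locus with a third, non-collinear node, on whose
meridian the class vanishes;
\item the hyperplane of quartics containing the line through the two points, on
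whose meridian the class takes the value $\beta$.
\end{itemize}
So its value on an orbit of the scalars $S^1$ is $\beta$. Since $z$ is pulled
back from $X/\C^\ast$, we get $\beta=0$. Thus $z\in N_2$.

The possible leading terms of $z$ are now $w$, in stratum 2, and the hyperplane
class of $\P^2$, in stratum 1. There are $\sigma$-invariant octics with two
double roots interchanged by $\sigma$, and with one double root fixed by
$\sigma$. So $S$ contains $\sigma$-invariant quartics with the corresponding
nodes. The fixed node lies in the $(-1)$-eigenspace of $\sigma$. By
(\ref{local}), these quartics detect both leading terms. Hence $z=0$, as
claimed.

By Theorem~\ref{quartics} and (\ref{scalars}), $H^3(\cQ)$ has dimension $3$.
Its classes vanish on $V$, since $X^V$ is connected and the Fermat quartic is
fixed by $(\Z/4)^2\supset V$. So $\pi^\ast\kappa\notin r(H^3(\cQ))$. In degree
$3$, the space $M$ equals $C_8/(h)$ and has dimension $4$. It follows that $I$
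contains everything of degree $3$, in particular $em$, $e\delta$ and $\delta'$.

Now work modulo $e^2$. The ring $I$ contains $\alpha=\delta$, as well as
$Sq^2(em)=em^2$ and $Sq^1(e\delta)=e\delta'$. Multiplying by $m^2$, $\delta$
and $\delta'$, we obtain every multiple of $e$ of degree $>1$. Modulo $e$,
equation (\ref{odd}) gives $w_4(\xi)=m^2+m\delta$ and $w_5(\xi)=m\delta'$. So
$I$ contains all monomials other than $e$ and the odd powers of $m$.
\end{proof}

\begin{corollary}
\label{jacobians}
We have
$$
P(\U)=\frac{1-t+2t^2+t^3+2t^4+t^5+t^6+3t^7+3t^8+4t^9+t^{11}}
{(1-t)(1-t^3)(1-t^4)}.
$$
\end{corollary}

\begin{proof}
By (\ref{gysin}) and Proposition~\ref{residue},
$P(\J)=P(\cQ)+t^2P(C_8/K)-tP(K)$. With Theorem~\ref{quartics}, (\ref{scalars})
and Proposition~\ref{octics}, this gives
$$
P(\J)=\frac{1+2t^2+3t^3+5t^4+6t^5+6t^6+5t^7+4t^8+3t^9+t^{11}}{(1-t^3)(1-t^4)}.
$$
Let $\L$ be the circle bundle of $\det E$ over $\U$. The central automorphism
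$-1$ acts on $\det E$ as $-1$. The coaction
$H^\dot(\U)\to H^\dot(\U)\otimes\F_2[y]$ that it defines is injective, and
takes $\lambda_1$ to the monic polynomial $y^2+\lambda_1$. So $\lambda_1$ is
not a zero divisor (this is Duflot's argument \cite{duflot}), and
$P(\L)=(1-t^2)P(\U)$.

On the other hand, $\L$ is the circle bundle of $(\det E)^2$ over $\J$. Igusa's
form $\chi_{18}$ has divisor $\H$ \cite{igusa}, so the mod 2 Euler class of
this bundle is $i_\ast1$. Multiplication by it is $i_\ast i^\ast$, whose image
has series $t^2P(I)$. Therefore $P(\L)=(1+t)\big(P(\J)-tP(I)\big)$. Now apply
Proposition~\ref{image}.
\end{proof}

\section{The Reducible Locus}
\label{sec_red}

The complement of $\U$ in $\A_3$ is the union of $\A_1\times\M_2$, of
codimension $2$, and $\cP_3$, of codimension $3$, where $\cP_g=[\A_1^g/\S_g]$.
In a normal slice to $\cP_3$, this complement is the union of the three
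coordinate axes \cite[\S3]{hain}. Denote the inclusion $\cP_g\to\A_g$ by $j_g$.

Set $H=H^\dot(\A_1)=\F_2[a,x]/(a^2)$, where $a$ has degree $1$ and
$x=\lambda_1$. By Nakaoka's theorem \cite[IV.1]{adem-milgram},
$H^\dot(\cP_g)=H^\dot(\S_g;H^{\otimes g})$. Let $J_g$ be the kernel of the
restriction map to $H^{\otimes g}$. Counting orbits of monomials gives
\begin{equation}
\label{wreath}
P(J_3)=P(H\otimes J_2)=\frac{t}{(1-t)^2(1-t^2)},\quad
P(\cP_3)=P(J_3)+\prod_{k=1}^3\frac1{1-t^k}.
\end{equation}
Restriction to the diagonal subgroup $SL_2(\Z)\times\S_2$ is given by
Steenrod's total square. It identifies $J_2$ with the free
$\F_2[w,x^2+xw^2]$-module with basis $w$, $aw^2$, where $w$ generates
$H^1(\S_2)$.

The next lemma belongs to the genus 2 theory of \cite{brown-lee}. We prove it
in the form that we need.

\begin{lemma}
\label{genus2}
The kernel of $j_{2\ast}$ is the submodule of $J_2$ with basis $w^2$, $aw^2$.
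\end{lemma}

\begin{proof}
The Euler class of $\cP_2$ restricts to $x\otimes1+1\otimes x$, which is not a
zero divisor in $H^{\otimes2}$. So the kernel lies in $J_2$. It consists of the
residues of classes in $H^\dot(\M_2)=H^\dot(\G_2)$, and we may compute these
over the diagonal subgroup.

A meridian of $\cP_2$ is a separating Dehn twist $\tau$. The mapping class
groups of its two sides are braid groups $Br_3$, interchanged by an involution
$\sigma$. If $\zeta_1$ and $\zeta_2$ generate their centers, then
$\tau=\zeta_1^2=\zeta_2^2$, and $\iota=\zeta_1\zeta_2^{-1}$ is the
hyperelliptic involution. The normal circle bundle over the diagonal subgroup
has fundamental group $Br_3\times\langle\iota\rangle\times\langle\sigma\rangle$,
with $Br_3$ imbedded diagonally. Its cohomology is $\F_2[a,y,w]/(a^2)$, and
that of the diagonal subgroup injects into it, with $x\mapsto y^2$. Since
$\tau=\iota\,\zeta_1\zeta_2$ and $a(\zeta_1\zeta_2)=0$, the residue is the
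operator $\partial/\partial y$.

Conjugation by $\zeta_1$ takes $\sigma$ to $\iota\sigma$. So the image of
$H^\dot(\G_2)$ lies in the subring generated by $a$, $w$ and $\nu=y^2+yw$, on
which the residue is $w\,\partial/\partial\nu$. Note that $\nu^2=x^2+xw^2$.
Since $\iota$ generates the center of a quaternion subgroup of $\G_2$, no class
in the image involves the monomial $\nu^{2n+1}$. So no residue involves
$w\nu^{2n}$. This proves one inclusion.

For the other, note that $e$ and $\lambda_2$ restrict to $w$ and $\nu^2$. So it
suffices to show that $w^2$ and $aw^2$ are residues. The quotient
$\G_2/\langle\iota\rangle$ has cohomology $C_6$. The class of the extension is
$w_2+e^2$, as this is non-zero and both terms pull back to $\lambda_1$ on
$\M_2$. (For $e^2$, use the modular form $\chi_5$ with the sign character.) In
the Hochschild--Serre spectral sequence we therefore have
$$
d_2y=w_2+e^2,\qquad d_3y^2=w_3\equiv\kappa \pmod{w_2+e^2}.
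$$
The class $\kappa$ vanishes on each component of $B_6^V$ except the point
$O_1\cup O_2\cup O_3$. At that point, both $u=e$ and $u=w_2(\rho)+w_2$ vanish.
By (L2), $u\kappa=0$ in both cases, so $uy^2$ is a permanent cycle.

On our subgroup, $w(\rho)=(1+w)^2(1+w+aw)$ and $w_2=w^2$, so these two classes
$u$ restrict to $w$ and $aw$. The corresponding classes in $H^\dot(\G_2)$
restrict to $w\nu$ and $aw\nu$, up to terms not involving $y$. Their residues
are $w^2$ and $aw^2$.
\end{proof}

Let $\psi:\A_1\times\A_2\to\A_3$ be the product map. Its normal bundle is dual
to the tensor product of the two Hodge bundles. Its Euler class is
$\varepsilon=x^2+\lambda_1'x+\lambda_2'$, where the primes denote classes on
$\A_2$. Being monic in $x$, it is not a zero divisor on $\A_1\times\A_2$ or on
$\A_1\times\M_2$.

\begin{proposition}
\label{triple}
Pullback along the triple covering $\A_1\times\cP_2\to\cP_3$ identifies
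$\ker j_{3\ast}$ with $H\otimes\ker j_{2\ast}$.
\end{proposition}

\begin{proof}
Let $\omega'$ be the pullback of $\omega\in H^\dot(\cP_3)$. As the covering has
odd degree, $\omega\mapsto\omega'$ is injective and
$j_{3\ast}\omega=\psi_\ast(1\times j_2)_\ast\omega'$. The excess intersection
formula gives
$\psi^\ast j_{3\ast}\omega=\varepsilon\cdot(1\times j_2)_\ast\omega'$. So
$j_{3\ast}\omega=0$ if and only if $\omega'\in H\otimes\ker j_{2\ast}$. By
(\ref{wreath}), pullback maps $J_3$ onto $H\otimes J_2$, which contains
$H\otimes\ker j_{2\ast}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The Gysin map of $\A_1\times\M_2$ in $\A_3-\cP_3$ is injective, since
$\varepsilon$ is not a zero divisor. Two applications of (\ref{gysin}) give
$$
P(\A_3)=P(\U)+\frac{t^4P(\M_2)}{1-t}+t^6P(\cP_3)-t^5(1+t)P(\ker j_{3\ast}).
$$
By Benson and Cohen \cite{benson-cohen}, and by Lemma~\ref{genus2} and
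Proposition~\ref{triple},
$$
P(\M_2)=\frac{1+t^2+2t^3+t^4+t^5}{(1-t)(1-t^4)},\qquad
P(\ker j_{3\ast})=\frac{t^2(1+t)}{(1-t)^2(1-t^4)}.
$$
Over the denominator $(1-t)(1-t^3)(1-t^4)$, the last three terms have
numerators
\begin{gather*}
t^4+t^5+2t^6+3t^7+4t^8+4t^9+2t^{10}+t^{11},\\
t^6+t^7+2t^8+2t^9+t^{10}+t^{11},\\
-(t^7+3t^8+4t^9+3t^{10}+t^{11}).
\end{gather*}
Adding these to the numerator in Corollary~\ref{jacobians} gives the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{not_free}]
Let $w\in H^1(\cP_3)$ be the sign character. By Lemma~\ref{genus2} and
Proposition~\ref{triple}, $j_{3\ast}w\neq0$. We have
$\psi^\ast(\lambda_1\lambda_2+\lambda_3)=\lambda_1'\varepsilon$, and
$\lambda_1'w=w^3$ lies in $\ker j_{2\ast}$. So
$(\lambda_1\lambda_2+\lambda_3)\,j_{3\ast}w=0$.
\end{proof}

\end{document}
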